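# Distilled Conditional Randomization Testing from a Single Fit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing $Y\perp X_j\mid X_{-j}$ for each of $p$ covariates whose joint law is known. The distilled conditional randomization test (dCRT) needs one regression per variable. For the lasso, the recycling theorem of Liu, Katsevich, Janson and Ramdas reduces this to one regression per active variable. We show how to obtain all the $p$-values from one fit. The model is fitted with a small Gaussian offset, and each covariate is recentered at its posterior mean given what the fit has seen of it. The resulting $p$-values are valid in finite samples for every covariate law, every response law, every convex loss with Lipschitz derivative, and every separable convex penalty. For the lasso, any cross-validation rule may be used. Under local alternatives and nondegeneracy conditions, our $p$-value at a given penalty agrees asymptotically with that of the dCRT whenever the fitted coefficient tends to zero. No rule with the same inputs can extend this range. Larger effects can be detected from fits that cross-validation has already produced.

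## 1 Introduction

Variable selection can be posed without a model for the response. Given a response $Y$ and covariates $X_1,\dots,X_p$, one tests
$$H_j: Y\perp X_j\mid X_{-j},\qquad j=1,\dots,p,$$
and passes the $p$-values to a multiple testing procedure. When the law of the covariates is known, these hypotheses have tests that are valid in finite samples. The powerful ones, however, refit a high-dimensional regression for many of the variables. Our goal is to keep their validity and power while fitting the regression once.

### 1.1 Background

The conditional randomization test (Candès et al., 2018) compares a statistic with its values when the $j$th column of the design is redrawn from its law given the other columns. The dCRT of Liu et al. (2022) first regresses the response on the other columns, and then correlates the residual with the centered $j$th column. Testing all variables thus takes $p$ regressions. Their main result on reducing this cost is the following.

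**Recycling theorem** (Liu et al., 2022, Theorem 3 of the arXiv version). *Consider $\ell_1$-penalized regression with a differentiable, strictly convex loss, tuned by cross-validation with a rule that scans the penalty grid in order and stops. Suppose that the full and training designs have columns in general position. Let $\mathcal A$ be the set of variables with a nonzero coefficient in the final fit or in a fold fit computed by the stopping time. Deleting a variable outside $\mathcal A$ changes neither the selected penalty nor the other coefficients.*

The dCRT therefore needs $1+|\mathcal A|$ cross-validated fits. The theorem gives nothing for an active variable, however small its coefficient. When a fixed fraction of the variables is active, it saves only a constant factor.

### 1.2 Our contribution

We reduce the number of fits from $1+|\mathcal A|$ to one.

In Section 2 we recover the dCRT statistic of an active variable from the full fit, with an observable error bound that is linear in the fitted coefficient up to a logarithm (Theorem 1). This gives finite-sample valid $p$-values for all variables. The covariates may be discrete, dependent or heavy-tailed. We need no sparsity, general position, strict convexity, or relation between $n$ and $p$.

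In Section 3 we extend validity to cross-validation with an arbitrary selection rule (Theorem 2). In Section 4 we compare our $p$-values with those of the dCRT under arbitrary alternatives (Theorem 3), and show that the range of coefficients for which they agree cannot be enlarged. Section 5 states what remains unproved.

### 1.3 Related work

The closest work is that of Liu (2024), who uses a generalized debiased lasso to approximate the dCRT from one fit. His approximation is asymptotically accurate for all but a vanishing fraction of the variables, in a linear model with a well-conditioned sub-Gaussian design. It does not give finite-sample Type-I error control. Related approximations for linear models with Gaussian designs are due to Bellec & Zhang (2023) and Celentano et al. (2023).

Other methods save fits at a different price. The holdout randomization test (Tansey et al., 2022) splits the sample, and knockoffs (Candès et al., 2018) do not give fine-grained $p$-values. Omitting variables in blocks, as in leave-one-chromosome-out analyses (Yang et al., 2014), leaves a block's signal in the residual. The one-shot test of Li & Candès (2021) still needs a fit per variable. Semi-knockoffs (Reyero Lobo et al., 2026) reuse one model, but require regressions of each covariate on the other covariates and the response.

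We borrow several ideas. Conditioning on a noisy copy of the data underlies randomized selective inference and data fission (Tian & Taylor, 2018; Leiner et al., 2021). Estimating degrees of freedom by a random perturbation goes back to Girard (1989). Our proof differentiates a posterior mean as in stochastic localization (Eldan, 2013). It bounds a Gaussian divergence by the change of variables of Ramer (1974), a method also used by Chen et al. (2026, Appendix B). Adding an error probability to a worst-case $p$-value follows Berger & Boos (1994). Lemma 2 is in the spirit of gap safe screening (Ndiaye et al., 2017).

### 1.4 Notation

The data $(\mathbf y,\mathbf X)$ consist of $n$ i.i.d. rows $(Y_i,X_{i,\bullet})$. Throughout, the loss $\ell(y,t)\ge0$ is convex in $t$, with a 1-Lipschitz derivative $\dot\ell$. Squared, logistic and Huber losses qualify. The *residual* of observation $i$ at linear predictor $t$ is $-\dot\ell(Y_i,t)$. The penalty is $\sum_l h_l(\beta_l)$, where each $h_l$ is finite, convex and coercive. Norms without a subscript are Euclidean.

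Fix $j$, which we often suppress, and write $x=\mathbf X_{\bullet,j}$. To avoid tail assumptions we choose $\kappa>0$ and condition on the entries of $x$ exceeding $\kappa$ in magnitude. Let $\mathcal F$ be generated by $\mathbf y$, $\mathbf X_{\bullet,-j}$ and the variables $x_i\mathbf 1\{|x_i|>\kappa\}$. Let $\pi_i$ be the known law of $x_i$ given $X_{i,-j}$ and $x_i\mathbf 1\{|x_i|>\kappa\}$. It is a point mass or is supported in $[-\kappa,\kappa]$. Under $H_j$ and given $\mathcal F$, the $x_i$ are independent with laws $\pi_i$. Put
$$\mu_i=\int t\,\pi_i(dt),\qquad \xi=x-\mu,\qquad B^2=\sum_i\max(x_i^2,\kappa^2).$$
Then $B$ is $\mathcal F$-measurable and bounds both $\|x\|$ and $\kappa\sqrt n$. If $|X_j|\le\kappa$ almost surely, the extra conditioning is vacuous and $B=\kappa\sqrt n$.

For $\tilde x\sim\bigotimes_i\pi_i$ and a fixed vector $r$, let
$$F(t;r)=\mathbb P\{|(\tilde x-\mu)^\top r|\ge t\}.$$
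For $\delta\in(0,1/2)$ and $\Lambda=\sqrt{2\log(2/\delta)}$, Hoeffding's inequality gives
$$F(t;r)\le F(t-\kappa\Lambda\|r-r'\|;\,r')+\delta\quad\text{for all }t,r,r'.\tag{1}$$

## 2 The single-fit test

### 2.1 Main idea

For an offset $v\in\mathbb R^n$, let $\psi(v)$ be the residual vector of the leave-one-covariate-out regression
$$\min_\gamma\ \sum_i\ell(Y_i,\,v_i+X_{i,-j}\gamma)+\sum_{l\ne j}h_l(\gamma_l).\tag{2}$$

**Lemma 1.** *The residual $\psi(v)$ does not depend on the choice of minimizer, and $\psi$ is 1-Lipschitz.*

*Proof.* Let $\gamma,\gamma'$ be minimizers for offsets $v,v'$, with residuals $r,r'$, and write $Z=\mathbf X_{\bullet,-j}$. Then $Z^\top r$ and $Z^\top r'$ are subgradients of the penalty at $\gamma$ and $\gamma'$, so $(r-r')^\top Z(\gamma-\gamma')\ge0$. Since $\dot\ell$ is nondecreasing and 1-Lipschitz,
$$\|r-r'\|^2\le-(r-r')^\top\{v-v'+Z(\gamma-\gamma')\}\le\|r-r'\|\,\|v-v'\|.\qquad\square$$

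The dCRT uses $r^\circ=\psi(0)$, and its $p$-value is
$$p_j^\circ=F(|\xi^\top r^\circ|;r^\circ).$$
For squared loss and $|X_j|\le\kappa$, this is the d$_0$CRT with the statistic $T'$ of Liu et al. (2022, Section 2.5) and infinitely many resamples. For other losses it is the score version of that test.

Now draw $\omega\sim N(0,I_n)$ independently of the data, and fit the *full* model with offset $\eta\omega$, where $\eta>0$ is small. Call the coefficients $\hat\beta$ and the residual $\hat r$. Freezing the $j$th coefficient at $\hat\beta_j$ leaves problem (2), so
$$\hat r=\psi(v_{\hat\beta_j}),\qquad\text{where }v_b=\eta\omega+bx.\tag{3}$$
Once its coefficient is given, the fit sees $x$ only through the noisy copy $v_b$. For fixed $b$, the null posterior mean of $x$ given $v_b$ has entries
$$\bar x_i(b)=\frac{\int t\,e^{-(v_{b,i}-bt)^2/(2\eta^2)}\,\pi_i(dt)}{\int e^{-(v_{b,i}-bt)^2/(2\eta^2)}\,\pi_i(dt)}.\tag{4}$$
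This suggests the statistic
$$S(b)=\{x-\bar x(b)\}^\top\psi(v_b).$$

The value $S(0)=\xi^\top\psi(\eta\omega)$ is a dCRT statistic, but requires a refit. The value $S(\hat\beta_j)$ requires none, but $\hat\beta_j$ depends on $x$. We prove that $S(b)$ stays close to $S(0)$ simultaneously for all small $b$, which removes this difficulty. The same offset serves all $p$ variables.

### 2.2 Formal presentation

> **Algorithm 1.** The single-fit dCRT.
>
> **Input:** The data, the covariate law, $\eta,\kappa>0$ and $\delta\in(0,1/2)$.
>
> Draw $\omega\sim N(0,I_n)$. Minimize $\sum_i\ell(Y_i,\eta\omega_i+X_{i,\bullet}\beta)+\sum_lh_l(\beta_l)$ to obtain $\hat\beta$ and $\hat r$.
>
> **For** $j=1,\dots,p$: Evaluate (4) at $b=\hat\beta_j$, and set
> $$\hat S_j=\{x-\bar x(\hat\beta_j)\}^\top\hat r,\qquad\theta_j=\frac{\kappa|\hat\beta_j|}{\eta},\qquad\Delta_j=\theta_j(\kappa\|\hat r\|+6\eta B)\log\frac4{\delta\theta_j},$$
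> with $\Delta_j=0$ when $\theta_j=0$. Reset $\Delta_j=\infty$ if $\theta_j>1/4$ or $\|\omega\|\ge2\sqrt n$.
>
> **Output:** $P_j=2\delta+F(|\hat S_j|-5\Delta_j;\,\hat r)$ for each $j$.

The event $\|\omega\|\ge2\sqrt n$ has probability at most $e^{-n/2}$. Values of $P_j$ above one may be reported as one. Besides the fit and the usual dCRT resampling, the algorithm computes $n$ one-dimensional posterior means per active variable.

**Theorem 1.** *Suppose $H_j$ holds. For all $n$ and $p$, every law of the data, and every choice of $\eta,\kappa,\delta$:*

1. $\mathbb P\{|\hat S_j-\xi^\top\psi(\eta\omega)|>4\Delta_j\mid\mathcal F\}\le\delta$;
2. $\mathbb P(P_j\le\alpha\mid\mathcal F)\le\alpha$ *for all* $\alpha\in[0,1]$.

*The penalty may be chosen in any $\mathcal F$-measurable way.*

*Proof.* Condition on $\mathcal F$, which fixes $\psi$, and put $r^\eta=\psi(\eta\omega)$. When $\Delta_j<\infty$, Lemma 1 and (3) give
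$$\kappa\|\hat r-r^\eta\|\le\theta_j\eta B,\qquad\kappa\|\hat r-r^\circ\|\le\tfrac94\eta B.\tag{5}$$
In particular, $\kappa\|\psi(0)\|+3\eta B\le\kappa\|\hat r\|+6\eta B$. Part 1 now follows from Lemma A1 in Appendix A, applied at $b=\hat\beta_j$.

The $p$-value $p^\eta=F(|\xi^\top r^\eta|;r^\eta)$ is valid given $(\mathcal F,\omega)$. By (5), $\kappa\Lambda\|\hat r-r^\eta\|\le\Delta_j$. Outside the exceptional event in part 1, inequality (1) therefore yields
$$p^\eta\le F(|\hat S_j|-5\Delta_j;\hat r)+\delta=P_j-\delta.$$
For $\alpha\ge2\delta$, it follows that $\mathbb P(P_j\le\alpha\mid\mathcal F)\le\delta+(\alpha-\delta)$. For smaller $\alpha$ the probability is zero. $\square$

If $\hat\beta_j=0$ and $\|\omega\|<2\sqrt n$, then $P_j=p^\eta+2\delta$. This is the recycling of inactive variables found by Liu et al. Theorem 1 extends it to active ones.

The tail probability $q=P_j-2\delta$ may be replaced by the usual estimate $(1+\text{number of exceedances})/(M+1)$ from $M$ resamples. Indeed, let $U_{(k)}$ be the $k$th smallest of $M$ independent uniforms. The estimate is at most $k/(M+1)$ with probability $\mathbb P(q<U_{(k)})\le k/(M+1)+2\delta$, by part 2. Adding $2\delta$ restores validity.

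## 3 Variable selection via the single-fit test

The $p$-values can be passed to the Bonferroni or Benjamini–Yekutieli (2001) procedure at level $\alpha$. One should take $\delta\ll\alpha/p$, which costs a logarithmic factor in $\Delta_j$. It remains to choose the penalty and to treat large coefficients.

### 3.1 Recycling cross-validation

Take the penalty $\lambda\|\beta\|_1$, a grid of positive values $\lambda(1),\dots,\lambda(G)$, and folds $D_1,\dots,D_K$. Run ordinary cross-validation on all variables, without an offset. Let $\mathcal E=(\mathcal E_1,\dots,\mathcal E_G)$ be the total held-out losses, and let $\hat g$ be any rule mapping them to a grid point.

The dCRT for variable $j$ uses $g_j=\hat g(\mathcal E^{-j})$, where $\mathcal E^{-j}$ comes from cross-validation without that variable. We bracket $\mathcal E^{-j}$ without computing it.

Fix $c_0\in(0,1)$ and put $C=\max_l\|\mathbf X_{\bullet,l}\|$. Consider one fold fit $\tilde\beta$ at penalty $\lambda$, with training and test residuals $r_{\rm tr}$ and $r_{\rm te}$. The following quantities are shared by all variables.

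- The nearly active set is $N=\{l:|\mathbf X_{{\rm tr},l}^\top r_{\rm tr}|>(1-c_0)\lambda\}$.
- The constant $\chi$ is the smallest for which $\|\mathbf X_{{\rm te},N}z\|\le\chi\|\mathbf X_{{\rm tr},N}z\|$ for all $z$.
- The constant $\nu$ is the largest for which $L_i(d)\ge\nu d^2/2$ for all training rows $i$ and all $|d|\le1$. Here $L_i(d)=\ell(Y_i,t_i+d)-\ell(Y_i,t_i)-\dot\ell(Y_i,t_i)d$ and $t_i=X_{i,\bullet}\tilde\beta$. For squared loss, $\nu=1$.

For variable $j$, set
$$\rho=C|\tilde\beta_j|,\qquad e=\frac{C\rho^2}{2c_0\lambda},\qquad u=\chi\Big(\frac{\rho}{\sqrt\nu}+\frac{\rho^2}{\nu}+e\Big)+e,$$
with $u=\infty$ if $\chi=\infty$ or $\nu=0$. Let $w_{jg}$ be the sum of $\|r_{\rm te}\|u+u^2/2$ over the $K$ fold fits at $\lambda(g)$, taken to be infinite if some $u$ is.

**Lemma 2.** *For every data set, $|\mathcal E_g^{-j}-\mathcal E_g|\le w_{jg}$ for all $j$ and $g$.*

The proof is in Appendix B. Define the candidate set
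$$\mathcal G_j=\{\hat g(\mathcal E'):|\mathcal E'_g-\mathcal E_g|\le w_{jg}\text{ for all }g\}.$$
Let $P_j(g)$ be the output of Algorithm 1 at penalty $\lambda(g)$. One pass along the lasso path with offset $\eta\omega$ supplies all these values.

**Theorem 2.** *For every rule $\hat g$, the $p$-value $P_j^{\rm cv}=\max_{g\in\mathcal G_j}P_j(g)$ is valid under $H_j$. If $\mathcal G_j$ has one element, it is the grid point $g_j$ used by the dCRT.*

*Proof.* Lemma 2 gives $g_j\in\mathcal G_j$, so $P_j^{\rm cv}\ge P_j(g_j)$. Since $g_j$ is $\mathcal F$-measurable, Theorem 1 applies to $P_j(g_j)$. $\square$

The cost is one cross-validated fit, together with one eigenvalue computation for $\chi$ per fold fit.

To see when $\mathcal G_j$ is a singleton, fix $K,G,c_0$. Suppose that $\chi$ and $1/\nu$ are bounded, $C$ and $\|r_{\rm te}\|$ are $O(\sqrt n)$, and $\lambda(g)\gtrsim\sqrt n$. If every fold coefficient $\tilde\beta_j$ is $o(n^{-1/4})$, then $w_{jg}=o(n)$. The rule that minimizes $\mathcal E_g$ then gives a singleton whenever the best grid point wins by a margin of order $n$. All these quantities are observed, and none of these conditions is needed for validity.

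### 3.2 Variables with large coefficients

Algorithm 1 cannot reject when $\theta_j>1/4$. There are two remedies.

The first needs no further fit. Take the fold fit $\tilde\beta$ that omits $D_1$, at a prespecified grid point. Put
$$r_i^{\rm ho}=-\dot\ell(Y_i,\,X_{i,-j}\tilde\beta_{-j}+\mu_i\tilde\beta_j)\quad\text{for }i\in D_1,$$
and $r_i^{\rm ho}=0$ otherwise. The holdout $p$-value $P_j^{\rm ho}=F(|\xi^\top r^{\rm ho}|;r^{\rm ho})$ is valid given $\mathcal F$ and the training rows. For any fixed $\epsilon\in(0,1)$, a union bound shows that
$$P_j^{\rm all}=\min\{P_j^{\rm cv}/(1-\epsilon),\ P_j^{\rm ho}/\epsilon\}$$
is valid too.

The second remedy, at a given penalty, is to refit only the variables with $|\hat\beta_j|>a$, replacing $(\hat\beta_j,\hat r)$ by $(0,\psi(\eta\omega))$ for each of them. Our proofs use the fit only through (3), so they cover this data-dependent choice. The number of refits never exceeds the number of active variables, and is at most $\|\hat\beta\|^2/a^2$.

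## 4 Statistical performance

### 4.1 Implications for power

We compare $P_j$ with the dCRT $p$-value $p_j^\circ$, which uses no offset. The only feature of the alternative that enters is the conditional mutual information $I_j=I(X_j;Y\mid X_{-j})$.

**Theorem 3.** *Let $\Gamma_j=9\Delta_j+5\eta B\Lambda$. Under any law of the data,*
$$F(|\xi^\top r^\circ|+\Gamma_j;\,r^\circ)\ \le\ P_j\ \le\ F(|\xi^\top r^\circ|-\Gamma_j;\,r^\circ)+3\delta,\tag{6}$$
*except on an event of probability at most*
$$\frac{nI_j+\log2}{\log\{1/(2\delta)\}}.$$
*Under $H_j$ the exceptional probability is at most $2\delta$. The penalty may again be $\mathcal F$-measurable.*

Thus using one fit amounts to moving the dCRT statistic by at most $\Gamma_j$. For bounded covariates and $\|\hat r\|=O(\sqrt n)$, the natural scale of that statistic is $\sqrt n$. When $\Delta_j$ is finite, the ratio $\Gamma_j/\sqrt n$ is at most of order $\eta+|\hat\beta_j|/\eta$, up to logarithms.

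**Corollary 1.** *Suppose that $|X_j|\le\kappa$ for a fixed $\kappa$, and that $nI_j=O(1)$. Let $V=\sum_i\operatorname{Var}(\pi_i)(r_i^\circ)^2$, and assume*
$$\|r^\circ\|=O_P(\sqrt n),\qquad\|r^\circ\|_\infty=o_P(\sqrt n),\qquad n/V=O_P(1).$$
*Let $a_n\to0$, and take $\eta=\sqrt{a_n}$ and $\delta=a_n$. If $\hat\beta_j=O_P(a_n)$, then*
$$P_j-p_j^\circ=O_P\big\{\sqrt{a_n}\log(1/a_n)+\|r^\circ\|_\infty/\sqrt n\big\}=o_P(1).$$

The condition on $\hat\beta_j$ often holds without any model. For the lasso, comparison with $\beta=0$ gives $\lambda\|\hat\beta\|_1\le\sum_i\ell(Y_i,\eta\omega_i)$. If this sum is $O_P(n)$, $\lambda\gtrsim\sqrt n$ and $p\gtrsim n$, a uniformly chosen variable has $\hat\beta_j=O_P(n^{-1/2})$. The first error term is then $n^{-1/4}\log n$. If variables with $|\hat\beta_j|>a_n$ are refitted as in Section 3.2, no condition on $\hat\beta_j$ is needed.

Theorem 3 also covers the stronger signals relevant to multiple testing. For $nI_j=O(\log p)$, take $\log(1/\delta)=\log^2(np)$. For unbounded covariates, the comparison is with the dCRT conditioned on the entries exceeding $\kappa$. With Gaussian tails, a large multiple of $\sqrt{\log n}$ for $\kappa$ makes it unlikely that there are any such entries.

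The next result covers local and fixed effects together, with no refitting.

**Corollary 2.** *Use squared loss, and let $Y=\beta_nX_j+f_n(X_{-j})+\varepsilon$, where $\beta_n$ is bounded and $\varepsilon$ is an independent standard normal variable. Suppose that $|X_j|\le\kappa$ for a fixed $\kappa$, that $\mathbb E\operatorname{Var}(X_j\mid X_{-j})$ is bounded away from zero, that $|D_1|\asymp n$, and that $\|r^{\rm ho}\|=O_P(\sqrt n)$.*

*Along subsequences on which $n\beta_n^2$ is bounded, assume that $\mathbb P(|\mathcal G_j|=1)\to1$ and that the conditions of Corollary 1 on $r^\circ,V,\eta,\delta,\hat\beta_j$ hold at $\lambda(g_j)$. Let $p_j^\circ$ be the cross-validated dCRT $p$-value. Then, for $\alpha\in(0,1)$ and $\alpha'<(1-\epsilon)\alpha$,*
$$\liminf_{n\to\infty}\{\mathbb P(P_j^{\rm all}\le\alpha)-\mathbb P(p_j^\circ\le\alpha')\}\ge0.$$

### 4.2 The range of coefficients

Corollary 1 allows $\hat\beta_j$ to tend to zero at any rate. This is the whole range for rules that see the other covariates only through the fit and the laws $\pi_i$.

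**Proposition 1.** *Fix any $a>0$. Use the squared-loss lasso with $\sqrt n\ll\lambda\ll n$ and bounded $\eta$. There are two laws satisfying $H_1$, with $|X_1|\le\kappa=2$, under each of which $\hat\beta_1\to a$ in probability. No sequence of functions of $(\mathbf y,x,(\pi_i)_i,\omega,\hat\beta,\hat r)$ is within $o_P(1)$ of $p_1^\circ$ under both.*

The proofs for this section are in Appendix C.

## 5 Discussion

Finite-sample validity at the power of the dCRT does not require a regression per active variable. One fit suffices for local effects, and the folds of one cross-validation run cover larger ones, under the conditions of Section 4.

Our results do not contain the recycling theorem in every respect. We approximate $p$-values rather than recover coefficient vectors, so we do not treat the dCRT with selected interactions. We assume that $\dot\ell$ is Lipschitz, which that theorem does not. The Poisson loss can be brought into our setting by continuing it quadratically beyond a prespecified linear predictor and rescaling. This leaves unchanged any fit that stays below that value.

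Under cross-validation, validity needs no further assumption, but our power comparison requires a singleton candidate set. The constants in $\Delta_j$ are conservative, and the power guarantee becomes informative only at very large $n$. We report no simulations. Sharper constants, and false discovery rate control for the Benjamini–Hochberg procedure with these $p$-values, are left open.

## References

Bellec, P. C. & Zhang, C.-H. (2023). Debiasing convex regularized estimators and interval estimation in linear models. *Ann. Statist.* 51.

Benjamini, Y. & Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29.

Berger, R. L. & Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* 89.

Candès, E., Fan, Y., Janson, L. & Lv, J. (2018). Panning for gold: model-X knockoffs for high dimensional controlled variable selection. *J. R. Statist. Soc. B* 80.

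Celentano, M., Montanari, A. & Wei, Y. (2023). The Lasso with general Gaussian designs with applications to hypothesis testing. *Ann. Statist.* 51.

Chen, F., Chewi, S., Lu, J. & Zhang, M. S. (2026). Sharp Gaussian divergence and Bernstein–Markov inequalities. arXiv:2609.32851.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23.

Girard, D. A. (1989). A fast 'Monte-Carlo cross-validation' procedure for large least squares problems with noisy data. *Numer. Math.* 56.

Leiner, J., Duan, B., Wasserman, L. & Ramdas, A. (2021). Data fission: splitting a single data point. arXiv:2112.11079.

Li, S. & Candès, E. (2021). Deploying the conditional randomization test in high multiplicity problems. arXiv:2110.02422.

Liu, J. (2024). Stability of a generalized debiased Lasso with applications to resampling-based variable selection. arXiv:2405.03063.

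Liu, M., Katsevich, E., Janson, L. & Ramdas, A. (2022). Fast and powerful conditional randomization testing via distillation. *Biometrika* 109. arXiv:2006.03980.

Ndiaye, E., Fercoq, O., Gramfort, A. & Salmon, J. (2017). Gap safe screening rules for sparsity enforcing penalties. *J. Mach. Learn. Res.* 18.

Ramer, R. (1974). On nonlinear transformations of Gaussian measures. *J. Funct. Anal.* 15.

Reyero Lobo, A., Thirion, B. & Neuvial, P. (2026). Semi-knockoffs: a model-agnostic conditional independence testing method with finite-sample guarantees. arXiv:2601.23124.

Rudelson, M. & Vershynin, R. (2013). Hanson–Wright inequality and sub-gaussian concentration. *Electron. Commun. Probab.* 18.

Tansey, W., Veitch, V., Zhang, H., Rabadan, R. & Blei, D. M. (2022). The holdout randomization test for feature selection in black box models. *J. Comput. Graph. Statist.* 31.

Tian, X. & Taylor, J. (2018). Selective inference with a randomized response. *Ann. Statist.* 46.

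Yang, J., Zaitlen, N. A., Goddard, M. E., Visscher, P. M. & Price, A. L. (2014). Advantages and pitfalls in the application of mixed-model association methods. *Nature Genet.* 46.

# Appendix

## A Uniform stability of the recentered statistic

**Lemma A1.** *Let $\psi:\mathbb R^n\to\mathbb R^n$ be any fixed 1-Lipschitz map. Let the $x_i\sim\pi_i$ be independent, with each $\pi_i$ a point mass or supported in $[-\kappa,\kappa]$. Let $\omega\sim N(0,I_n)$ be independent of $x$. Define $B$ and $S(b)$ as above, and put $R=\kappa\|\psi(0)\|+3\eta B$.*

*With probability at least $1-\delta$, either $\|\omega\|\ge2\sqrt n$, or*
$$|S(b)-S(0)|\le4R\theta\log\frac4{\delta\theta}\quad\text{for every $b$ with }\ 0<\theta:=\frac{\kappa|b|}\eta\le\frac14.$$

*Proof.* Replacing $(x,b)$ by $(x/\kappa,\kappa b)$ divides $S$, $B$ and $R$ by $\kappa$, and preserves $v_b$ and $\theta$. We may therefore take $\kappa=1$. Then $\sqrt n\le B$ and $\eta B\le R/3$.

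If $\|\omega\|<2\sqrt n$ and $|s|\le\eta/4$, then $\|\psi(v_s)\|\le\|\psi(0)\|+\frac94\eta B\le R$. Composing $\psi$ with the projection onto the centered ball of radius $R$ does not change $S(s)$ in this case, and preserves the Lipschitz bound. So we may assume that $\|\psi\|\le R$ everywhere.

**Step 1: the derivative of $S$.** By Rademacher's theorem, $\psi$ has a Jacobian almost everywhere, with operator norm at most one. Each $v_s$ has a density. By Fubini's theorem, almost surely $J=D\psi(v_s)$ exists for almost every $s$. Since $S$ is locally Lipschitz, $S(b)-S(0)=\int_0^bS'(s)\,ds$.

Fix $|s|\le\eta/4$, and abbreviate $\psi=\psi(v_s)$, $\bar x=\bar x(s)$ and $\zeta=x-\bar x$. Let $\tau_i$ and $m_i$ be the variance and third central moment of the posterior law in (4). Then
$$|\zeta_i|\le2,\qquad\tau_i\le1,\qquad|m_i|\le2,\qquad\|\bar x\|\le B.$$

The posterior log-weight of a value $t$ is $-\{\eta\omega_i+s(x_i-t)\}^2/(2\eta^2)$. Its derivative in $s$ is $(t-x_i)\omega_i/\eta-s(t-x_i)^2/\eta^2$. Its derivative in $\omega_i$ is $st/\eta$ plus a term free of $t$. Taking posterior covariances with these derivatives gives
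$$\frac{\partial\bar x_i}{\partial s}=\frac{\tau_i\omega_i}{\eta}-\frac{s}{\eta^2}(m_i-2\tau_i\zeta_i),\qquad\frac{\partial\tau_i}{\partial\omega_i}=\frac s\eta m_i.$$
Substituting into $S'=\zeta^\top Jx-(\partial_s\bar x)^\top\psi$, we obtain
$$\eta S'(s)=\eta A_1-\frac{2s}{\eta}A_2-A_3,\tag{7}$$
where
$$A_1=\zeta^\top Jx-\sum_i\tau_iJ_{ii},\qquad A_2=\sum_i\tau_i\zeta_i\psi_i,$$
$$A_3=\sum_i\Big(\tau_i\omega_i-\frac s\eta m_i\Big)\psi_i-\eta\sum_i\tau_iJ_{ii}.$$

**Step 2: the terms $A_1$ and $A_2$.** Say that $U$ has *parameter* $\sigma$ if $\mathbb Ee^{tU}\le e^{\sigma^2t^2/2}$ for all real $t$. By Hölder's inequality, parameters add under arbitrary dependence.

Condition on $v_s$. This fixes $J,\psi,\bar x,\tau$. The $\zeta_i$ are then independent and centered, and each lies in an interval of length two. By Hoeffding's lemma, $A_2$ has parameter $R$. Next, write
$$A_1=\sum_i\{(J\bar x)_i\zeta_i+J_{ii}(\zeta_i^2-\tau_i)\}+\sum_{i\ne k}J_{ik}\zeta_i\zeta_k.$$
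The terms of the first sum are independent and centered, with ranges of length at most $2|(J\bar x)_i|+4$. That sum has parameter $\|J\bar x\|+2\sqrt n\le3B$.

For the second sum we decouple, as in Rudelson & Vershynin (2013). If $T$ is a uniformly random subset of the indices, the sum equals $4\,\mathbb E_T[\zeta_T^\top J_{T,T^c}\zeta_{T^c}]$. Jensen's inequality, followed by Hoeffding's lemma for $\zeta_T$, gives
$$\mathbb E\exp\Big(t\sum_{i\ne k}J_{ik}\zeta_i\zeta_k\Big)\le\mathbb E\exp\big(8t^2\|J_{T,T^c}\zeta_{T^c}\|^2\big)\le e^{32nt^2}.$$
So this sum has parameter $8\sqrt n$, and $A_1$ has parameter $11B$. Hence $\eta A_1-2sA_2/\eta$ has parameter $11R/3+R/2=25R/6$. Removing the conditioning,
$$\mathbb E\exp\Big\{\pm\frac{\eta A_1-2sA_2/\eta}{2R}\Big\}\le e^{625/288}.\tag{8}$$

**Step 3: the term $A_3$.** Now condition on $x$ instead. Define the vector field $f$ by $f_i(\omega)=\tau_i\psi_i$. It is locally Lipschitz, satisfies $\|f\|\le R$, and has Jacobian
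$$Df=\operatorname{diag}\{(s/\eta)m_i\psi_i\}+\eta\operatorname{diag}(\tau)J.$$
Thus $A_3=\omega^\top f-\operatorname{tr}Df$, and the Frobenius norm satisfies
$$\|Df\|_F\le R/2+\eta\sqrt n\le5R/6.$$

For $t=\pm1/(2R)$, the map $tf$ is $5/12$-Lipschitz. Therefore $\omega\mapsto\omega-tf(\omega)$ is a bi-Lipschitz bijection of $\mathbb R^n$ with positive Jacobian determinant almost everywhere. Changing variables in the integral of the standard Gaussian density gives
$$1=\mathbb E\big[\exp(t\omega^\top f-t^2\|f\|^2/2)\det(I-tDf)\mid x\big].$$

For a matrix $W$ with $\|W\|_F\le1/2$, we have $|\operatorname{tr}W^k|\le\|W\|_F^k$ for $k\ge2$. The series for the logarithm then gives $\log\det(I-W)\ge-\operatorname{tr}W-\|W\|_F^2$. Consequently,
$$\mathbb E\exp\{\pm A_3/(2R)\}\le e^{1/8+25/144}=e^{86/288}.\tag{9}$$

**Step 4: uniformity in $b$.** By (7), (8), (9) and the Cauchy–Schwarz inequality,
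$$\mathbb E\exp\{\eta|S'(s)|/(4R)\}\le2e^{711/576}<8.$$
Integrate over $s$ and apply Markov's inequality. With probability at least $1-\delta$,
$$\int_{-\eta/4}^{\eta/4}\exp\{\eta|S'(s)|/(4R)\}\,ds\le\frac{4\eta}\delta.$$
On this event, Jensen's inequality on the interval between $0$ and $b$ shows, for every $0<|b|\le\eta/4$, that
$$\exp\Big\{\frac{\eta\,|S(b)-S(0)|}{4R|b|}\Big\}\le\frac{4\eta}{\delta|b|}.$$
Taking logarithms completes the proof. $\square$

## B Bracketing the cross-validation errors

*Proof of Lemma 2.* Fix a fold fit $\tilde\beta$ with $\chi<\infty$ and $\nu>0$. Let $Q$ be its training objective, and put $z=\mathbf X_{\rm tr}^\top r_{\rm tr}$. Optimality gives $|z_l|\le\lambda$ and $z_l\tilde\beta_l=\lambda|\tilde\beta_l|$. For any $\beta$, with $d=\mathbf X_{\rm tr}(\beta-\tilde\beta)$,
$$Q(\beta)-Q(\tilde\beta)=\sum_iL_i(d_i)+\sum_l(\lambda|\beta_l|-z_l\beta_l).\tag{10}$$
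Every term on the right is nonnegative, and $L_i(d_i)\le d_i^2/2$. If $\beta$ is $\tilde\beta$ with its $j$th entry set to zero, (10) is at most $\rho^2/2$. The same bound therefore holds at any minimizer $\beta$ subject to $\beta_j=0$. Fix such a minimizer, and write $\beta^\ast=\beta-\tilde\beta$.

By convexity, $L_i(d_i)\ge(\nu/2)\min(d_i^2,|d_i|)$. Also $\sum_i\min(d_i^2,|d_i|)\ge\min(\|d\|^2,\|d\|)$. Hence
$$\|d\|\le\rho/\sqrt\nu+\rho^2/\nu.$$

For $l\notin N$ we have $\tilde\beta_l=0$, and the $l$th term in (10) is at least $c_0\lambda|\beta^\ast_l|$. Thus $\|\beta^\ast_{N^c}\|_1\le\rho^2/(2c_0\lambda)$. These coordinates move the training and test predictions by at most $e$ each in norm. It follows that
$$\|\mathbf X_{\rm te}\beta^\ast\|\le\chi(\|d\|+e)+e\le u.$$
Since $\dot\ell$ is 1-Lipschitz, the held-out loss changes by at most $\|r_{\rm te}\|u+u^2/2$. Summing over folds proves the lemma. $\square$

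## C Comparing the single-fit test to the dCRT

*Proof of Theorem 3.* First assume $H_j$. Given $(\mathcal F,\omega)$, Hoeffding's inequality and Lemma 1 show that
$$|\xi^\top\{\psi(\eta\omega)-r^\circ\}|\le\kappa\eta\|\omega\|\Lambda$$
with probability at least $1-\delta$. Intersect this event with the one from Theorem 1, part 1.

If $\Delta_j=\infty$, then (6) is trivial. Otherwise,
$$|\hat S_j-\xi^\top r^\circ|\le4\Delta_j+2\eta B\Lambda.$$
By (1) and (5), exchanging $\hat r$ and $r^\circ$ in $F$ costs a shift of $\frac94\eta B\Lambda$ and an additive $\delta$, in either direction. This proves (6) outside an event of probability at most $2\delta$.

For a general law $\mathbb P$ of $(\mathbf y,\mathbf X,\omega)$, let $\mathbb P_0$ keep the laws of $\mathbf X$ and $(\mathbf y,\mathbf X_{\bullet,-j})$ but impose $H_j$. Then $\mathrm{KL}(\mathbb P\,\|\,\mathbb P_0)=nI_j$. The event $E$ on which (6) fails has $\mathbb P_0(E)\le2\delta$. The data-processing inequality gives
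$$\mathbb P(E)\log\{1/(2\delta)\}\le nI_j+\log2.\qquad\square$$

*Proof of Corollary 1.* The exceptional probability in Theorem 3 tends to zero. We have $B=\kappa\sqrt n$ and $\theta_j=O_P(\sqrt{a_n})$, so $\Delta_j$ is finite with probability tending to one. By (5), $\|\hat r\|=O_P(\sqrt n)$. Hence
$$\Gamma_j/\sqrt n=O_P\{\sqrt{a_n}\log(1/a_n)\}.$$
The summands of $(\tilde x-\mu)^\top r^\circ$ are bounded by $2\kappa\|r^\circ\|_\infty$. By the Berry–Esseen theorem, uniformly in $t$,
$$F(t-\Gamma_j;r^\circ)-F(t+\Gamma_j;r^\circ)\lesssim(\Gamma_j+\kappa\|r^\circ\|_\infty)/\sqrt V.$$
Combining this with (6) gives the claim. $\square$

*Proof of Corollary 2.* By passing to subsequences, we may assume that $n\beta_n^2$ is bounded or tends to infinity.

In the first case, the Gaussian channel bound gives $I_j\le\kappa^2\beta_n^2/2$. Corollary 1 and Theorem 2 yield $P_j^{\rm cv}-p_j^\circ=o_P(1)$, which proves the claim.

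In the second case, write $r^{\rm ho}=\beta_n\xi+z$ on $D_1$. Given the training rows and the held-out values of $(X_{-j},\varepsilon)$, the vector $z$ is fixed, while the held-out $\xi_i$ are independent and centered. Since $\|z\|=O_P(\sqrt n)$,
$$\xi^\top r^{\rm ho}=\beta_n\sum_{i\in D_1}\xi_i^2+O_P(\sqrt n).$$
The sum is at least a constant multiple of $n$ with probability tending to one. Hoeffding's inequality then gives
$$P_j^{\rm ho}\le2\exp\Big\{-\frac{(\xi^\top r^{\rm ho})^2}{2\kappa^2\|r^{\rm ho}\|^2}\Big\}\to0$$
in probability. So $\mathbb P(P_j^{\rm all}\le\alpha)\to1$. $\square$

*Proof of Proposition 1.* Let $U_1,\dots,U_4$ be independent random signs, and put
$$Y=2aU_1+U_2,\qquad X_1=U_1+U_3,\qquad X_2=U_4,\qquad X_3=U_1U_4.$$
Under the first law take $X_4=0$, and under the second take $X_4=U_1-aU_2$. Couple the laws through the same signs and the same $\omega$. In both, $H_1$ holds and $X_1$ given $X_{-1}$ is uniform on $U_1\pm1$.

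The fit using only $X_1$ has coefficient $a-\lambda/(2n)+O_P(n^{-1/2})$. The variable $Y-aX_1$ is uncorrelated with $X_2$, $X_3$ and both versions of $X_4$. The inner products of the fitted residual with these columns are therefore at most $\lambda/2+o_P(\lambda)$ in magnitude. With probability tending to one, this fit satisfies the optimality conditions of the full lasso strictly, under both laws. The inputs listed in the proposition then coincide.

Now omit $X_1$. Since $\lambda/n\to0$, the lasso fit converges to the population least-squares fit. The limiting residuals under the two laws are
$$Y\qquad\text{and}\qquad Y-\frac a{1+a^2}(U_1-aU_2),$$
which are not proportional. The two standardized dCRT statistics thus converge jointly to standard normals with correlation strictly between $-1$ and $1$. The difference between their two-sided $p$-values does not tend to zero in probability, so no common approximation is within $o_P(1)$ of both. $\square$
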